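\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\BB{\boldsymbol{\mathcal{B}}}
\def\OK{\mathcal{O}_K}
\def\Vis{\mathcal{V}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Per}{Per}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\title{Schmidt's conjecture holds for almost all orbits\\ in a class of Salem alternate bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmidt conjectured that in a Salem base $\beta$ every element of $\Q(\beta)$ has an eventually periodic greedy expansion. Masáková and Pelantová raised the same question for alternate bases. We show that every Salem number of degree four has a power which is the product of an alternate base where the conjecture holds for almost all orbits, and for almost all elements of the real quadratic subfield. In these bases, a small rational with eventually periodic expansion has a purely periodic one. Hence Schmidt's conjecture and Akiyama's theorem that pure periodicity forces a Pisot base cannot both extend to alternate bases.
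\end{abstract}

\section{Introduction}

An alternate base is a tuple $\BB=(\beta_1,\dots,\beta_p)$ of real numbers greater than $1$, continued periodically to a sequence $(\beta_n)_{n\geq1}$. The greedy algorithm writes each $x\in[0,1)$ as
$$
x=\sum_{n\geq1}\frac{x_n}{\beta_1\cdots\beta_n},\qquad x_n\in\Z,\quad 0\leq x_n<\beta_n,
$$
and $x_1x_2\cdots$ is called the $\BB$-expansion of $x$. These systems come from \cite{CD20,CC21}; the case $p=1$ is that of Rényi \cite{R57}. We call $\delta=\beta_1\cdots\beta_p$ the \emph{product} of $\BB$, and write $\Per(\BB)$ for the set of $x\in[0,1)$ with eventually periodic expansion. The results of Schmidt \cite{S80} for $p=1$ were carried over to alternate bases by Charlier, Cisternino and Kreczman, and by Masáková and Pelantová.

\begin{theorem}[\cite{CCK24,MP24}]\label{thm:known}
Let $\BB$ be an alternate base with product $\delta$.
\begin{itemize}
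\item[(1)] If $\Q\cap[0,1)\subseteq\Per(\BB)$, then $\delta$ is a Pisot or a Salem number and all $\beta_i$ lie in $\Q(\delta)$.
\item[(2)] If $\delta$ is a Pisot number and all $\beta_i$ lie in $\Q(\delta)$, then $\Per(\BB)=\Q(\delta)\cap[0,1)$.
\end{itemize}
\end{theorem}

The paper \cite{MP24} ends by asking whether Item (2) holds for Salem numbers. For $p=1$ this is Schmidt's conjecture, which has not been decided for any Salem number. The known positive results concern the expansion of the single number $1$. Boyd \cite{B89} proved its periodicity in degree four, and \cite{AH22,HO25} treat families of higher degree. Vávra \cite{V21} obtains periodic representations of the whole field, but gives up the greedy algorithm.

We prove a density one form of the conjecture, for the greedy algorithm in a fixed base. Let $\theta$ be a Salem number of degree four, let $K=\Q(\theta)$ with ring of integers $\OK$, and let $k=\Q(\theta+\theta^{-1})$ be the real quadratic subfield. For $x\in K$, let $\|x\|$ be the largest modulus of a conjugate of $x$. Two numbers belong to the same \emph{orbit} if their $\BB$-expansions agree after deleting prefixes whose lengths are multiples of $p$. An orbit is \emph{periodic} if it lies in $\Per(\BB)$, and \emph{aperiodic} otherwise. The fractional part of $x$ is $\{x\}$.

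\begin{main}\label{thm:A}
For every Salem number $\theta$ of degree four, there is an alternate base $\BB$ with entries in $K$, whose product is a power of $\theta$, with the following properties.
\begin{itemize}
\item[(1)] Let $r\in k$ and $\alpha\in k\setminus\Q$. Then $\{r+n\alpha\}\in\Per(\BB)$ for all but $O(N/\sqrt{\log N})$ of the integers $1\leq n\leq N$.
\item[(2)] Let $q$ be a positive integer. Among the orbits which contain some $x\in q^{-1}\OK$ with $\|x\|\leq R$, the proportion of periodic ones is $1-O(1/\sqrt{\log R})$.
\end{itemize}
The implied constants depend on $\BB$ and on $r,\alpha$, respectively $q$.
\end{main}

To our knowledge, neither statement was known in any base of Salem type. Theorem~\ref{thm:A} does not settle the conjecture: it leaves a possible exceptional set, and it does not cover Rényi bases.

Our second result is about pure periodicity. A base has Property (PP) if all rationals in some interval $[0,\gamma)$, $\gamma>0$, have purely periodic expansions.

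\begin{theorem}[\cite{A98,MP24}]\label{thm:PP}
If $\BB$ has Property (PP), then its product $\delta$ is a Pisot unit or a Salem number. If moreover $p=1$, then $\delta$ is a Pisot unit.
\end{theorem}

The second assertion is Akiyama's. It is natural to expect that Salem numbers can be excluded for all $p$. The next theorem shows that doing so would refute Schmidt's conjecture for alternate bases in every quartic Salem field. Let $\sigma$ be the automorphism of $K$ with $\sigma(\theta)=\theta^{-1}$. Its fixed field is $k$.

\begin{main}\label{thm:B}
The base $\BB$ in Theorem~\ref{thm:A} can be chosen so that the following holds for some $\gamma>0$: every $x\in\Per(\BB)$ with $x<\gamma$ and $|\sigma(x)|<\gamma$ has a purely periodic expansion. In particular,
\begin{itemize}
\item[(1)] almost all of the numbers $\{r+n\alpha\}$ which lie in $[0,\gamma)$ have purely periodic expansions;
\item[(2)] either $\BB$ has Property (PP), or some rational in $[0,1)$ is not in $\Per(\BB)$.
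\end{itemize}
\end{main}

By contrast, in a Rényi base $\beta$ of Salem type no non-zero $x\in k$ has a purely periodic expansion. Indeed, applying $\sigma$ to $x(\beta^s-1)=\sum_{i=1}^sx_i\beta^{s-i}$ would equate a negative and a non-negative number.

The main step is to construct, in Section~\ref{sec:class}, bases whose greedy algorithm has a hidden time-reversal symmetry: it codes a reversible pseudo-Anosov map. The map comes from Thurston's construction \cite{T88}. Pankau \cite{P20} used the same kind of product of twists to realize powers of Salem numbers as stretch factors, and Farber \cite{F21} relates other interval maps with Salem slope to pseudo-Anosov maps. Being coded by a \emph{greedy} algorithm is a further requirement, which we verify in Lemma~\ref{l:cover}. Section~\ref{sec:A} proves Theorem~\ref{thm:A} by comparing the number of symmetric orbits with the number of orbits which can escape to infinity. This strategy is due to Akiyama and Pethő \cite{AP13}, who applied it to discretized rotations. Our bound on escaping orbits makes a part of Boyd's random walk heuristic \cite{B96} rigorous. Theorem~\ref{thm:B}, a local analogue of the criterion of Ito and Rao \cite{IR05} for Pisot units, is proved in Section~\ref{sec:B}.

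\section{Preliminaries}\label{sec:prelim}

We describe bases by their place values. A \emph{$\delta$-scale} is a set $U\subset(0,\infty)$ such that $1\in U$, $\delta U=U$, and $U\cap[1,\delta]$ is finite. If $1=u_0>u_1>\cdots$ are its elements in $(0,1]$ and $u_p=1/\delta$, then the numbers $\beta_i=u_{i-1}/u_i$ form an alternate base with product $\delta$. Every alternate base arises in this way.

Put $G(x)=x-\max(U\cap(0,x])$ for $x>0$, and $G(0)=0$. The greedy algorithm iterates $G$, and the digit $x_n$ counts how many times $u_n$ is subtracted. Deleting the first $p$ digits defines a map $T:[0,1)\to[0,1)$, and
\begin{equation}\label{eq:T}
T^jx=\delta^jG^i(x),\quad\text{where $i\geq0$ is least with }G^i(x)<\delta^{-j}.
\end{equation}
We have $Tx=\delta x-d(x)$, where $d$ is a step function with finitely many steps, whose values are finite sums of elements of $U$. A number $x$ lies in $\Per(\BB)$ if and only if $\{T^jx:j\geq0\}$ is finite. Its expansion is purely periodic if and only if $T^jx=x$ for some $j\geq1$. Numbers $x,x'$ belong to the same orbit if and only if $T^ix=T^jx'$ for some $i,j\geq0$.

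Now let $\delta$ be a power of $\theta$, so that $K=\Q(\delta)$, and let $U\subset K$. Then $\Per(\BB)\subset K$. The embeddings of $K$ are the identity, $\sigma$, and a complex pair $\psi,\bar\psi$. The number $\omega=\psi(\delta)$ has modulus $1$ and is not a root of unity. Let $D$ bound all the values $|\sigma(d(x))|$ and $|\psi(d(x))|$, and put $L=1+D\delta/(\delta-1)$. For $x\in K\cap[0,1)$ we have
\begin{equation}\label{eq:conj}
|\sigma(T^jx)|\leq\delta^{-j}|\sigma(x)|+L-1,\qquad |\psi(Tx)-\omega\psi(x)|\leq D.
\end{equation}

We will use the following case of a theorem of Hofbauer and Keller. Here $BV$ is the space of complex functions of bounded variation on $[0,1)$, modulo null sets.

\begin{theorem}[\cite{HK82}]\label{thm:HK}
Let $T:[0,1)\to[0,1)$ have finitely many affine branches of slope $\delta>1$, and let $\mathcal{L}g(x)=\delta^{-1}\sum_{Tx'=x}g(x')$. There are finitely many roots of unity $\zeta_\nu$, and bounded operators $\Phi_\nu,\Psi$ on $BV$, such that $\Psi$ has spectral radius less than $1$ and $\mathcal{L}^n=\sum_\nu\zeta_\nu^n\Phi_\nu+\Psi^n$ for all $n\geq1$.
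\end{theorem}

\section{A class of bases with Salem product}\label{sec:class}

Some power of the unit $\theta$ is congruent to $1$ modulo $8\OK$, and its image under $\psi$ is not a root of unity. Hence there are arbitrarily large powers $\lambda$ of $\theta$ with $\lambda\equiv1\pmod{8\OK}$ and $\operatorname{Re}\psi(\lambda)<0$. Put $\eps=1/\lambda$ and $\mu=\lambda+\eps\in k$. The conjugate $\mu'=\psi(\mu)$ lies in $(-2,0)$. Since $(\mu-2)/8$ is an algebraic integer, $\mu+\mu'\equiv4\pmod 8$ and $4$ divides $\mu\mu'$. Set
$$
a=\frac{\mu+\mu'}{4},\qquad t=-\frac{\mu'}{4},\qquad c=a+t,\qquad m=\frac{a+1}{2},\qquad \delta=\lambda^2.
$$
Then $a$ is an odd integer, $0<t<\frac12$, $\mu=4c$ and $\mu t\in\Z$. Fix $\lambda$ so large that $a\geq5$. As $\lambda>4c-1$, we have $\eps<\frac16$ and $2c\eps<1$.

Take unit squares $Q_0,\dots,Q_{a-1}$, a rectangle $V$ of width $t$ and height $1$, and a rectangle $H$ of width $1$ and height $t$. We call them \emph{cells}. Glue them by translations as follows:
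\begin{itemize}
\item each right side to the next left side, along the cycles $(Q_0,\dots,Q_{a-1},V)$ and $(H)$;
\item each top side to the next bottom side, along the cycles $(Q_0,\dots,Q_{a-1},H)$ and $(V)$.
\end{itemize}
This gives a closed translation surface $S$ with local coordinates $(X,Y)$. Sending the plane square $[i,i+1]\times[l,l+1]$ to $Q_{i+l}$, for $0\leq i+l\leq a-1$, embeds in $S$ the open cylinder
\begin{equation}\label{eq:strip}
\{1<X+Y<a\}\big/\,\Z(1,-1).
\end{equation}
Let $\Sigma$ be the set of vertices of cells which are outside this cylinder. It contains all cone points of $S$. Let $P\notin\Sigma$ be the vertex with $X+Y=m$. It is the bottom left corner of $Q_m$ and the top right corner of $Q_{m-2}$.

The following affine homeomorphisms of $S$ preserve $\Sigma$ and fix $P$.
\begin{itemize}
\item The twist $\tau_h$ acts by $(X,Y)\mapsto(X+\mu Y,Y)$ on each of the two rows of cells, with $Y$ measured from the bottom of the row. It fixes all horizontal sides pointwise, because $\mu\in c\Z$ and $\mu t\in\Z$.
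\item The twist $\tau_v$ acts likewise by $(X,Y)\mapsto(X,Y+\mu X)$ on the two columns. It fixes all vertical sides pointwise.
\item The half-turn $\iota$ has derivative $-1$, sends $Q_j$ to $Q_{a-1-j}$, and preserves $V$ and $H$.
\item The reflection $\rho_0$ exchanges $X$ and $Y$, preserves each $Q_j$, and exchanges $V$ and $H$.
\end{itemize}
Put $\varphi=\iota\tau_h\tau_v^{-1}$ and $\rho=\iota\rho_0$. The derivatives act on the vectors $e=(1,\eps)$ and $f=(\eps,1)$ by
\begin{equation}\label{eq:frames}
e\ \xrightarrow{\ \tau_v^{-1}\ }\ \lambda(\eps,-1)\ \xrightarrow{\ \iota\tau_h\ }\ \lambda^2e,\qquad
f\ \xrightarrow{\ \tau_v^{-1}\ }\ \eps(1,-\eps)\ \xrightarrow{\ \iota\tau_h\ }\ \eps^2f.
\end{equation}
We call the direction of $e$ \emph{unstable} and that of $f$ \emph{stable}. They are the axes of the coordinates
$$
x=\frac{\lambda X-Y}{\lambda+1},\qquad y=\frac{X-\lambda Y}{\lambda+1}.
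$$
In these coordinates, $\varphi$ has derivative $(x,y)\mapsto(\delta x,y/\delta)$ and $\rho$ has derivative $(x,y)\mapsto(y,x)$. An affine homeomorphism fixing $P$ is determined by its derivative, so
\begin{equation}\label{eq:rev}
\rho^2=\mathrm{id},\qquad\rho\varphi\rho=\varphi^{-1}.
\end{equation}
Every loop in $S$ is homotopic to a loop made of sides of cells, so its total displacement $(X,Y)$ lies in $k^2$. Therefore
\begin{equation}\label{eq:loop}
\text{the displacement $(x,y)$ of any loop satisfies $x\in K$ and $y=\sigma(x)$.}
\end{equation}

The stable and unstable lines through $P$ never meet $\Sigma$ and never close up. Otherwise, applying powers of $\varphi$, they would do so arbitrarily soon after leaving $P$. Let $\ell(x)$, $x\in\R$, be the point reached from $P$ by the unstable displacement $x$. Let $\Pi(x,y)$ be the point reached from $\ell(x)$ by the stable displacement $y$, provided that this closed segment avoids $\Sigma$.

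A pair $(x,y)$ with $x\geq0$ is \emph{visible} if $\Pi(\xi,y)$ is defined for all $0\leq\xi\leq x$. Equivalently, the closed rectangle with opposite corners $(0,0)$ and $(x,y)$ develops from $P$ into $S\setminus\Sigma$. The set $\Vis$ of visible pairs is open in $[0,\infty)\times\R$ and contains $\{0\}\times\R$. It is invariant under $(x,y)\mapsto(\delta x,y/\delta)$ and its inverse, and
$$
\varphi\,\Pi(x,y)=\Pi(\delta x,y/\delta).
$$

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item[1)] For a compact interval $I$, a stable segment of finite length meets $\ell(I)$ only finitely many times.
\item[2)] The pair $(x,x)$ is visible for $0\leq x\leq1$, and $\Pi(1,1)=P$. The points $\Pi(x,x)$, $0\leq x<1$, are distinct and fixed by $\rho$.
\item[3)] The coordinate $y$ is bounded on $\{(x,y)\in\Vis:x\geq\frac12\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The compact embedded arc $\ell(I)$ is the middle line of a thin embedded rectangle. So successive intersections with a stable segment are a definite distance apart.

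2) The pair $(1,1)$ corresponds to $(X,Y)=(1,-1)=(e-f)/(1-\eps)$. On its rectangle, $|X+Y-m|\leq(1+\eps)/(1-\eps)<2$, so the rectangle develops into the cylinder \eqref{eq:strip}. Its diagonal runs once around the circle $X+Y=m$. The map $\rho$ fixes $P$ and the direction of this circle.

3) The rays from $P$ in the $(X,Y)$-directions $(1,0)$ and $(1,1)$ both reach $\Sigma$. This gives non-visible pairs $(x_+,y_+)$ and $(x_-,y_-)$ with $x_\pm>0$ and $y_+>0>y_-$. By invariance we may assume $x_\pm<\frac12$. A visible rectangle contains neither pair, so $y_-<y<y_+$ whenever $x\geq\frac12$.
\end{proof}

The next lemma is the reason for the particular choice of $S$ and $P$.

\begin{lemma}\label{l:cover}
For every $x>0$ there are visible pairs $(\xi,y)$, with $\xi>0$ arbitrarily small, such that $\Pi(\xi,y)=\ell(x)$.
\end{lemma}

\begin{proof}
Put $z_0=\ell(x)$, and let $z_{n+1}=\tau_v^{-1}z_n$ for even $n$ and $z_{n+1}=\iota\tau_hz_n$ for odd $n$. We study $z_n$ in coordinates $(s,h)$ which depend on the parity of the \emph{level} $n$.
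\begin{itemize}
\item At an even level, $(ds,dh)=(dX,dY)$, and \emph{the cylinder} is the row $Q_0,\dots,Q_{a-1},V$.
\item At an odd level, $(ds,dh)=(-dY,dX)$, and \emph{the cylinder} is the column $Q_{a-1},\dots,Q_0,H$.
\end{itemize}
In both cases the cylinder is $(\R/c\Z)\times[0,1)$, the cells are listed by increasing $s$, and we call the last one \emph{narrow}. Throughout this proof, $e$ and $f$ denote the vectors with $(s,h)$-coordinates $(1,\eps)$ and $(\eps,1)$. By \eqref{eq:frames}, passing to the next level multiplies $e$ by $\lambda$ and $f$ by $\eps$. The point $z_n$ lies on the line through $P$ with direction $e$, which avoids $\Sigma$. If $z_n$ is on a side, we count it in the cell which this line is entering.

The \emph{floor} $h=0$ of the cylinder is cut by $\Sigma$ into three parts: the \emph{unit side}, belonging to $Q_0$; the \emph{short side}, belonging to the narrow cell; and the \emph{long side}, belonging to $Q_1,\dots,Q_{a-1}$. The long side contains $P$. The long and short sides are glued to the \emph{ceiling} $h=1$ of the same cylinder. If $z_n$ lies in the cylinder at height $h_n$, its \emph{entry} is the point $w_n=z_n-\lambda h_ne$ where the backward ray from $z_n$ meets the floor.

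The twist applied to $z_n$ fixes the sides $s=\text{const}$ pointwise. This gives the following transition rule.
\begin{itemize}
\item[(T)] If $z_n$ is in the narrow cell, then $z_{n+1}$ is in the same cell. Otherwise $z_{n+1}$ is in the cylinder of level $n+1$, and $h_{n+1}$ is the $s$-distance of $z_n$ from the initial side of its cell. Moreover, $w_{n+1}$ is the first point where the backward ray from $z_n$ meets a side $s=\text{const}$ if $n$ is even, and is the image of that point under $\iota$ if $n$ is odd.
\end{itemize}

Call a level $n$ \emph{good} if some parallelogram spanned by $\xi e$ and $\eta f$, with $0<\xi\leq2c$ and $\eta\in\R$, develops from $P$ into $S\setminus\Sigma$ with opposite corner $z_n$. Pulling it back to level $0$ gives a visible pair which represents $z_0$ and has first coordinate in $(0,2c\lambda^{-n}]$. So it suffices to find infinitely many good levels.

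\medskip\noindent
\emph{Step 1. Suppose that $z_n$ lies in the cylinder and $n$ is not good. Then}
\begin{itemize}
\item[(a)] \emph{$w_n$ is not on the long side;}
\item[(b)] \emph{if we move from $w_n$ in direction $e$, we reach $z_n$ before the coordinate $s$ has passed that of the next occurrence of $P$ by $1$;}
\item[(c)] \emph{if $w_n$ is on the short side, then $z_n$ is not in the narrow cell.}
\end{itemize}

Unroll the cylinder to $\R\times[0,1)$ and identify floor points with their $s$-coordinates. Put $w'=z_n-h_nf$, so that $w_n\leq w'\leq s(z_n)<w'+1$. Let $P_1$ be the last copy of $P$ strictly before $w'$, and write $z_n=P_1+\xi e+\eta f$. Then
$$
w'-P_1=(1-\eps^2)\xi\in(0,c],\qquad w_n-P_1=-(\lambda-\eps)\eta,\qquad h_n=\eps\xi+\eta.
$$
If $\eta\geq0$, the parallelogram has heights in $[0,h_n]$ and touches the floor only at $P_1$, so $n$ is good. Hence $\eta<0$, and $P_1<w_n\leq w'\leq P_1+c$.

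The parallelogram now has heights in $[\eta,\eps\xi]\subset(-1,1)$, and meets $h=0$ in the segment $[P_1,w_n]$. If this segment lay in one copy of the long side, the part below the floor would develop into another copy of the cylinder, and $n$ would be good. So $w_n$ is not on the copy of the long side which contains $P_1$.

Next, suppose that $[w_n,w']$ lies in the interior of one copy of the long or the short side. Attach a second unrolled cylinder below, along this side. On its floor choose the copy $P_2$ of $P$ for which $w_n=P_2+\xi_0e+\eta_0f$ with $0<(1-\eps^2)\xi_0\leq c$. Then $\eta_0=1-\eps\xi_0\in(0,1)$, and $z_n=P_2+\xi_1e+\eta_0f$, where
$$
(1-\eps^2)\xi_1=(1-\eps^2)\xi_0+(w'-w_n)\leq c+a-1<2c-1.
$$
Thus $\xi_1\leq2c$ and $\eps\xi_1<1$. This parallelogram touches the lower floor only at $P_2$, and meets the lower ceiling exactly in $[w_n,w']$. The rest of it is the triangle $w_nw'z_n$ in the upper cylinder. It therefore avoids $\Sigma$, and $n$ is good, a contradiction.

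This excludes that $w_n$ is on the copy of the long side containing $P_1+c$, which proves (a). Statement (b) follows from $s(z_n)<P_1+c+1$. If (c) failed, then by (b) the segment $[w_n,w']$ would lie in the interior of one copy of the short side, which we have also excluded.

\medskip
From now on, assume for contradiction that no sufficiently large level is good, and consider only large $n$.

\medskip\noindent
\emph{Step 2. At even levels $z_n$ lies in $Q_0$ or $H$. At odd levels it lies in $Q_0$, $H$ or $Q_{a-1}$. Whenever $z_n$ is in the cylinder, $h_n<3\eps$.}

By Step 1, at an even level $z_n$ is in $H$ or in one of $Q_0,\dots,Q_m$. It is never in $V$, so by (T) the point is in the cylinder at odd levels. There, Step 1 leaves the cells $Q_0,H,Q_{a-1},\dots,Q_{m-1}$.

If $n$ is even and $z_n\in Q_j$ with $j\geq1$, the backward ray crosses the left side of $Q_j$ before it reaches $w_n$. If $n$ is odd and $z_n\in Q_j$ with $m-1\leq j\leq a-2$, it crosses the top of $Q_j$, which $\iota$ maps to the bottom of $Q_{a-1-j}$. In both cases $w_{n+1}$ is on the long side, against (a). For the remaining cells, $s$ increases by less than $3$ from $w_n$ to $z_n$, so $h_n<3\eps$.

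\medskip\noindent
\emph{Step 3. Let $z_n\in Q_0$ with $n$ even, or $z_n\in Q_{a-1}$ with $n$ odd, and suppose that $w_n$ is not on the floor of this square. Then $z_{n+1}$ is in the cylinder but not in $Q_0$.}

The backward ray meets the initial side of the square at height less than $3\eps$. For even $n$, the entry $w_{n+1}$ is thus within $3\eps$ of the lower end of the left side of $Q_0$. For odd $n$, it is within $3\eps$ of the right end of the bottom side of $Q_0$. In both cases this is the end of the unit side of level $n+1$ at which $s$ is largest. If $z_{n+1}$ were in $Q_0$, then (b) and (T) would give $h_{n+2}>1-3\eps>3\eps$, against Step 2.

\medskip\noindent
\emph{Step 4. The contradiction.}

At an odd level, $z_n\in Q_{a-1}$ is impossible, by (a), Step 3 and Step 2. So $z_n$ is in $Q_0$ or $H$, and Step 1 shows that $w_n$ is on the unit side.

Let $n$ be even. We have just seen that $w_{n+1}$ is on the left side of $Q_0$. The backward ray from $z_n$ descends by less than $\eps$ before it meets a vertical side. If it started in $H$, or left $Q_0$ through the bottom, it would meet the left side of $H$ or of $Q_{a-1}$ instead. Hence, for every large even $n$, we have $z_n\in Q_0$, and $w_n$ is not on the floor of $Q_0$. Step 3 now gives $z_{n+1}\in H$. By (T), $z_{n+2}\in H$, although $n+2$ is even. This contradiction ends the proof.
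\end{proof}

We can now construct the base. For use in Section~\ref{sec:B}, we arrange that its scale contains
$$
E=\{v>0:\ \ell(v)=\Pi(0,-y)\text{ for some $y$ with }(v,y)\in\overline{\Vis}\,\}.
$$
Clearly $\delta E=E$. By Lemma~\ref{l:basic}, we have $1\in E$, and $E\cap[1,\delta]$ is finite. We also put
$$
W=\{x\in K\cap[0,1):(x,\sigma(x))\in\Vis\},\qquad \pi(x)=\Pi(x,\sigma(x))\quad\text{for }x\in W.
$$
By Lemma~\ref{l:basic}, $W$ contains $k\cap[0,1)$.

\begin{proposition}\label{p:base}
There is a $\delta$-scale $U$ with $E\subseteq U\subset K$ whose map $T$ satisfies $T(W)\subseteq W$ and
$$
\pi(Tx)=\varphi(\pi(x))\qquad\text{for all }x\in W.
$$
A number $x\in W$ has an eventually periodic expansion if and only if $\pi(x)$ is a periodic point of $\varphi$.
\end{proposition}

\begin{proof}
Call an interval $[u,u']$, $0<u<u'$, a \emph{shortcut} if there is $y_0$ such that $\ell(u)=\Pi(0,y_0)$ and $(u'-u,y_0)\in\Vis$. In that case
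\begin{equation}\label{eq:shortcut}
\ell(u+\xi)=\Pi(\xi,y_0)\qquad\text{for }0\leq\xi\leq u'-u,
\end{equation}
and \eqref{eq:loop} gives $u\in K$ and $y_0=-\sigma(u)$. A shortcut remains one if we decrease its right endpoint or multiply it by $\delta^{\pm1}$.

Since $\Vis$ is open, every element of $E$ is the left endpoint of a shortcut. Also, every $x>0$ lies in the interior of arbitrarily short shortcuts. Indeed, for $(\xi,y)$ as in Lemma~\ref{l:cover} we have $\ell(x-\xi)=\Pi(0,y)$, and $(\xi',y)$ is visible for $\xi'$ slightly larger than $\xi$.

Let $v\in E$, and consider finite chains of shortcuts $[v,v_1],[v_1,v_2],\dots$. Their right endpoints are unbounded. For otherwise let $x>v$ be their supremum, and take a shortcut $[u,u']$ with $v<u<x<u'$. Some chain passes $u$. Truncating it at $u$ and appending $[u,u']$ gives a chain which passes $x$.

After truncation, any two consecutive elements of $E\cap[1,\delta]$ are thus joined by a chain. Let $U$ consist of the endpoints of the intervals in these chains, multiplied by all integer powers of $\delta$. Then $U$ is a $\delta$-scale, $E\subseteq U\subset K$, and any two consecutive elements of $U$ bound a shortcut.

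Let $(x,y)\in\Vis$, with $u\leq x<u'$ for consecutive $u,u'\in U$. For $0\leq\xi\leq x-u$, the stable displacement $-\sigma(u)$ leads from $\ell(\xi)$ to $\ell(u+\xi)$ and avoids $\Sigma$, by \eqref{eq:shortcut}. The further displacement $y$ also avoids $\Sigma$. Hence
$$
(x-u,\,y-\sigma(u))\in\Vis\qquad\text{and}\qquad\Pi(x-u,\,y-\sigma(u))=\Pi(x,y).
$$
So for $x\in K$, replacing $x$ by $G(x)$ preserves both the visibility of $(x,\sigma(x))$ and the point $\Pi(x,\sigma(x))$. Replacing $x$ by $\delta x$ preserves visibility and applies $\varphi$ to this point. The first assertion now follows from \eqref{eq:T}.

If $T^ix=T^jx$ with $i\neq j$, then $\pi(x)$ is periodic, since $\varphi$ is bijective. Conversely, let $\varphi^N\pi(x)=\pi(x)$. All the points $\ell(T^{iN}x)$, $i\geq0$, lie on the stable line through $\pi(x)$, at distances $|\sigma(T^{iN}x)|$. These are bounded by \eqref{eq:conj}. By Lemma~\ref{l:basic} and the injectivity of $\ell$, the numbers $T^{iN}x$ take finitely many values.
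\end{proof}

The base $\BB$ of Theorems~\ref{thm:A} and~\ref{thm:B} is the one given by this scale.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

We need two auxiliary statements. The first does not use the construction and holds also for $p=1$.

\begin{lemma}\label{l:escape}
Consider any alternate base whose product $\delta$ is a Salem number of degree four and whose entries lie in $K=\Q(\delta)$. For fixed $q$, the number $A(R)$ of aperiodic orbits which contain some $x\in q^{-1}\OK$ with $\|x\|\leq R$ is $O(R/\sqrt{\log R})$.
\end{lemma}

\begin{proof}
Replacing $q$ by a multiple, we may assume that the values of $d$ lie in $q^{-1}\OK$. Let $g(x)=\psi(d(x))$ and
$$
F_n(x)=\sum_{i=0}^{n-1}\omega^{-i}g(T^ix),\qquad x\in[0,1).
$$
For $x\in K$ we have $\psi(T^nx)=\omega^n\psi(x)-\omega^{n-1}F_n(x)$.

We first bound the mean of $|F_n|$. Expanding the square gives
$$
\int_0^1|F_n|^2\,dx\leq nD^2+2\sum_{i=0}^{n-1}\Bigl|\sum_{j=1}^{n-1-i}\omega^j\int_0^1\mathcal{L}^j(g\cdot\mathcal{L}^i1)\,\bar g\,dx\Bigr|.
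$$
By Theorem~\ref{thm:HK}, the functions $g\cdot\mathcal{L}^i1$ are bounded in $BV$. The operators $\sum_{j=1}^J\omega^j\mathcal{L}^j$ are bounded uniformly in $J$, because $\omega\zeta_\nu\neq1$ for all $\nu$. Hence the right-hand side is $O(n)$, and $\int_0^1|F_n|\,dx=O(\sqrt n)$.

Next we pass to the set
$$
\Lambda=\{x\in q^{-1}\OK\cap[0,1):\ |\sigma(x)|\leq L,\ |\psi(x)|\leq4R\}.
$$
For distinct $x,x'\in\Lambda$, the norm of $x-x'$ has modulus at least $q^{-4}$, so $|x-x'|\cdot2L\cdot(8R)^2\geq q^{-4}$. An interval $I$ therefore contains at most $1+O(R^2|I|)$ points of $\Lambda$. If $T$ has $\kappa\geq2$ branches, then $[0,1)$ splits into at most $\kappa^n$ intervals on which $F_n$ is constant. With $n=\lfloor\log R/\log\kappa\rfloor$ we obtain
\begin{equation}\label{eq:upper}
\sum_{x\in\Lambda}|F_n(x)|\leq nD\kappa^n+O\Bigl(R^2\int_0^1|F_n|\,dx\Bigr)=O(R^2\sqrt n).
\end{equation}

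Finally, let $x\in q^{-1}\OK$ lie in an aperiodic orbit, with $\|x\|\leq R$ and $R$ large. Put $r_j=|\psi(T^jx)|$ and $j_0=\lceil\log R/\log\delta\rceil$. By \eqref{eq:conj}, we have $|r_{j+1}-r_j|\leq D$, hence $r_{j_0}\leq2R$, and $|\sigma(T^jx)|\leq L$ for $j\geq j_0$. The points $T^jx$ are distinct and $\Lambda$ is finite, so there is a first $j_1>j_0$ with $r_{j_1}>4R$. Then $T^jx\in\Lambda$ for $j_0\leq j<j_1$, and
$$
\sum_{j=j_0}^{j_1-1}|F_n(T^jx)|\geq\sum_{j=j_0}^{j_1-1}(r_{j+n}-r_j)=\sum_{i=0}^{n-1}(r_{j_1+i}-r_{j_0+i})\geq n(2R-2nD)\geq nR.
$$
Different orbits are disjoint. Comparing with \eqref{eq:upper} gives $A(R)\,nR=O(R^2\sqrt n)$, as required.
\end{proof}

We return to the base $\BB$ of Section~\ref{sec:class}. The second statement is the classical principle that a doubly symmetric orbit of a reversible map is periodic, see \cite{DV58,AP13}.

\begin{lemma}\label{l:mirror}
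An aperiodic orbit contains at most one element of $k$. A periodic orbit contains at most two.
\end{lemma}

\begin{proof}
Let $x\neq x'$ lie in $k\cap[0,1)$, with $T^ix=T^jx'$. By Lemma~\ref{l:basic}, the points $z=\pi(x)$ and $z'=\pi(x')$ are distinct and fixed by $\rho$. Proposition~\ref{p:base} gives $z'=\varphi^{i-j}z$, so $i\neq j$. Applying $\rho$ and using \eqref{eq:rev}, we also get $z'=\varphi^{j-i}z$. Thus $\varphi^{2(i-j)}z=z$, and $x\in\Per(\BB)$.

The least period $N$ of $z$ divides $2(i-j)$ but not $i-j$. So $z'=\varphi^{N/2}z$, and $x'$ is determined by $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The $N$ numbers $\{r+n\alpha\}$, $1\leq n\leq N$, are distinct elements of $k$. They lie in $q^{-1}\OK$ for a fixed $q$, and satisfy $\|x\|=O(N)$. By Lemma~\ref{l:mirror}, those outside $\Per(\BB)$ belong to different aperiodic orbits. Item (1) follows from Lemma~\ref{l:escape}.

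For Item (2), apply Item (1) with $r=0$ and $\alpha=\mu\in\OK$. For large $R$, it gives at least $c_1R$ numbers $x\in k\cap\OK\cap\Per(\BB)$ with $\|x\|\leq R$, where $c_1>0$ is a constant. By Lemma~\ref{l:mirror}, they lie in at least $c_1R/2$ periodic orbits. By Lemma~\ref{l:escape}, only $O(R/\sqrt{\log R})$ of the orbits under consideration are aperiodic.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

Here we use the inclusion $E\subseteq U$. It plays the part which the finiteness property has in Akiyama's proof of (PP) for Pisot units \cite{A98}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{l:basic}, the set
$$
\mathcal{F}=\{(v,y):\ |v|\leq1,\ |y|\leq L+1,\ \ell(v)=\Pi(0,-y)\}
$$
is finite. Fix $j\geq1$ such that $\delta^{-j}\leq v$ whenever $(v,y)\in\mathcal{F}$ and $v>0$. Choose $0<\gamma<\delta^{-j}$ so small that
\begin{itemize}
\item[(i)] $[0,\gamma]\times[-L-1,L+1]\subset\Vis$;
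\item[(ii)] each point of $\mathcal{F}\setminus\overline{\Vis}$ has distance more than $\delta^j\gamma$ from $\Vis$, in the maximum norm;
\item[(iii)] distinct elements of $U\cap[\delta^{-j},1]$ differ by more than $\gamma$.
\end{itemize}

Let $x\in\Per(\BB)$ with $x<\gamma$ and $|\sigma(x)|<\gamma$. By (i), $x\in W$. Take a large multiple $N$ of the eventual period of $x$ under $T$. Then $T^Nx=T^{2N}x$, so $\varphi^N\pi(x)=\pi(x)$. The number $x'=T^{N-j}x\in W$ is periodic under $T$, so $|\sigma(x')|\leq L$ by \eqref{eq:conj}. Moreover,
$$
\Pi(x',\sigma(x'))=\varphi^{-j}\pi(x)=\Pi(\delta^{-j}x,\delta^j\sigma(x)).
$$

Put $v=x'-\delta^{-j}x$ and $y=\sigma(x')-\delta^j\sigma(x)$. Then $|v|<1$ and $|y|\leq L+1$. By (i), the pair $(\delta^{-j}x,-y)$ is visible, and the last display gives $\ell(x')=\Pi(\delta^{-j}x,-y)$. Moving back by $\delta^{-j}x$ along the unstable side of this visible rectangle, we get $\ell(v)=\Pi(0,-y)$. Thus $(v,y)\in\mathcal{F}$.

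The pair $(v,y)$ is within $\delta^j\gamma$ of $(x',\sigma(x'))\in\Vis$. By (ii), it lies in $\overline{\Vis}$. Hence either $v=0$, or $v\in E\subseteq U$ and $v\geq\delta^{-j}$. In the first case $x'=\delta^{-j}x$. In the second case, (iii) shows that $v$ is the largest element of $U$ not exceeding $x'$, so $G(x')=\delta^{-j}x$. In both cases \eqref{eq:T} gives $T^jx'=x$. Since $x'$ is periodic under $T$, so is $x$, and its expansion is purely periodic.

For $x\in k$ we have $\sigma(x)=x$, so only the condition $x<\gamma$ remains. This proves Item (2). By equidistribution, a proportion $\gamma$ of the numbers $\{r+n\alpha\}$ lie in $[0,\gamma)$, so Item (1) follows from Theorem~\ref{thm:A}.
\end{proof}

\section{Comments}

We do not know whether the exceptional sets in Theorem~\ref{thm:A} are empty. The count is made with a fixed denominator, and $[0,1)$ contains only finitely many rationals with that denominator. So the method does not decide the alternative in Item (2) of Theorem~\ref{thm:B}. The random walk heuristic of \cite{B96} favours periodicity in degree four, which suggests that our bases do have Property (PP).

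The degree enters the counting in an essential way. In degree four, the elements of $k$ under consideration number about $R$, while at most $O(R/\sqrt{\log R})$ orbits escape. In degree $2g$, the same reasoning would compare $R^{g-1}$ with $R^{2g-3}/\sqrt{\log R}$, which gives nothing for $g\geq3$.

For a Rényi base of degree four, Lemma~\ref{l:escape} applies unchanged. Both items of Theorem~\ref{thm:A} would therefore follow in that case from a uniform bound on the number of elements of $k$ in one orbit. We know no substitute there for the symmetry $\rho$ which provides such a bound.

\end{document}
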